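\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\sm}{\setminus}
\newcommand{\state}[1]{\begin{minipage}[c]{0.82\textwidth}\em #1\end{minipage}}

\title{Long directed cycles can be hit in time $2^{O(\ell+k\log k)}n^{O(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that decides in time $2^{O(\ell+k\log k)}n^{O(1)}$ whether $k$ vertices, or $k$ edges, suffice to meet all directed cycles of length at least~$\ell$ in a digraph. The previous bound was $2^{O(\ell^6+\ell k^3\log k+k^5\log k\log\ell)}n^{O(1)}$. This answers a question of G\"oke, Marx and Mnich (ICALP 2020).
\end{abstract}

\section{Introduction}

A common generalisation of two algorithmic problems is often much more expensive to solve than either of them. We show that hitting long cycles in digraphs, which generalises two classic problems, is an exception.

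The first of these is the directed feedback vertex set problem: can all cycles of a digraph be met by $k$ vertices? Chen, Liu, Lu, O'Sullivan and Razgon~\cite{CLLOR} solved it in time $2^{O(k\log k)}n^{O(1)}$, where $n$ is the size of the digraph. The second asks whether a digraph has a \emph{long} cycle, one of length at least~$\ell$. Gabow and Nie~\cite{GN} showed this to be fixed-parameter tractable, and Fomin, Lokshtanov, Panolan and Saurabh~\cite{FLPS} achieved time $2^{O(\ell)}n^{O(1)}$.

G\"oke, Marx and Mnich~\cite{GMM} treated the common generalisation, in which $k$ vertices or edges have to meet all long cycles. Their algorithm runs in time
\[
2^{O(\ell^6+\ell k^3\log k+k^5\log k\log\ell)}n^{O(1)},
\]
and they asked whether this can be brought down to the product of the bounds for the two special cases. It can:

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a digraph $G$ of size $n$ and integers $k\geq 0$ and $\ell\geq 2$, runs in time
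\[
2^{O(\ell+k\log k)}n^{O(1)}
\]
and either finds a set of at most $k$ edges that meets every long cycle of $G$, or correctly reports that there is none. The same holds with vertices in place of edges.
\end{theorem}

For fixed $\ell$, a running time of $2^{O(k)}n^{O(1)}$ is known for deleting vertices from undirected graphs~\cite{FLMS}. Bonsma and Lokshtanov~\cite{BL} gave an algorithm for feedback vertex sets in mixed graphs, which is again a special case of hitting long directed cycles~\cite{GMM}. Other restrictions on directed cycles behave differently. Hitting the cycles through prescribed vertices is fixed-parameter tractable~\cite{CCHM}, while hitting the odd cycles is W[1]-hard~\cite{LRSZ}.

\medskip

Our starting point is the proof by Bruhn, Heinlein and Joos~\cite{BHJ} that long cycles in undirected graphs have the edge-Erd\H os-P\'osa property. Following Birmel\'e, Bondy and Reed~\cite{BBR}, they first dispose of all cycles of intermediate length. Once every cycle is either short or very long, a long cycle remains long under local rerouting. The graph then falls into pieces that are cut if they are thin, and that can be traversed in any way if they are not. We carry this scheme over to digraphs, and use it to locate an edge of an \emph{optimal} hitting set.

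Several further ingredients are borrowed. G\"oke et al.\ also branch on cycles of medium length, and estimates like those in Lemma~\ref{lem:metric} occur in their work. (They go on to use representative families of paths and the covering of shadows, neither of which we need.) Iterative compression is due to Reed, Smith and Vetta~\cite{RSV}. Pushing a cut away from a last strong component is the idea of Chen et al.~\cite{CLLOR}, and our use of a topological order of strong components resembles the treatment of mixed graphs in~\cite{BL}. The main new step is an exchange argument, Claim~\ref{clm:move}, that moves part of a hitting set along a chain of short cycles to one of a few positions known in advance.

\medskip

Section~\ref{sec:dis} comments on the running time and reduces the vertex version to the edge version. Section~\ref{sec:pre} collects the tools, and Section~\ref{sec:proof} contains an outline of the proof of Theorem~\ref{thm:main}, followed by the proof itself.

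\section{Discussion}\label{sec:dis}

\subsection{The running time}

What we actually prove is a bound of $2^{O(\ell)}(k\ell)^{O(k)}n^{O(1)}$. With logarithms to base~$2$ and $k\geq 1$, we have
\begin{equation}\label{eq:log}
k\log\ell=k\log k+k\log(\ell/k)\leq k\log k+\ell,
\end{equation}
so this gives the bound in the theorem. In particular, the algorithm runs in polynomial time as long as $\ell=O(\log n)$ and $k=O(\log n/\log\log n)$.

Could either term in the exponent be smaller? For $\ell=2$ all cycles are long, so replacing $k\log k$ by $o(k\log k)$ would do the same for the directed feedback vertex set problem. For $k=0$ and $\ell=|V(G)|$ we are testing for a Hamilton cycle, so replacing $\ell$ by $o(\ell)$ would solve that problem in time $2^{o(|V(G)|)}$. We prove no lower bounds, and we have not tried to optimise the constants or the polynomial in~$n$.

\subsection{Vertices versus edges}\label{sec:vx}

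It is enough to treat edges, provided we allow parallel ones. Given an instance of the vertex version, split each vertex $v$ into an edge $v^-v^+$, and replace each edge $uv$ by $k+1$ parallel edges from $u^+$ to $v^-$. This doubles the lengths of all cycles. No set of $k$ edges contains a whole parallel class. Thus, if at most $k$ edges meet all cycles of length at least $2\ell$ in the new digraph, then already those of the form $v^-v^+$ among them do. Such sets correspond precisely to the solutions of the vertex version.

Why does the algorithm for feedback sets not extend directly? There, all strong components are trivial once the solution has been deleted, and so the problem turns into one about cuts between linearly ordered terminals. Here, short cycles survive, and they may form long chains that can be traversed in both directions. Such a chain may be cut in one direction or in both. The price of either option varies along the chain, and so does its effect on paths that enter the chain from the side. Most of our proof is about deciding where a chain should be cut.

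\section{Preliminaries}\label{sec:pre}

Digraphs are finite and have no loops, but may have parallel edges. We write $n$ for the number of vertices plus the number of edges. Walks, paths and cycles are directed unless we say otherwise, and $|Q|$ is the number of edges of a walk~$Q$. We fix $\ell\geq 2$ and call a cycle \emph{short} if it is not long. A \emph{hitting set} is a set of edges that meets every long cycle.

\subsection{Paths and cycles}

Let $Q$ be a path or a cycle, and let $N$ be a positive integer. An \emph{$N$-variant} of $Q$ is a walk obtained from $Q$ by replacing some edge-disjoint subpaths by walks with the same first and last vertices, where the replaced subpaths and the new walks together have at most $N$ vertices.

\begin{lemma}\label{lem:window}
Let $H$ be a subdigraph of $G$ that has no long cycle.
\begin{enumerate}[\rm (i)]
\item Let $Q$ be a $u$--$v$-path and $Q'$ a $v$--$u$-walk in $H$. Then any $\ell$ consecutive vertices of $Q$ include a vertex of $Q'$, and $|Q|\leq\ell|Q'|$.
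\item If $C$ is a cycle of $G$ with $|C|>\ell N$, then no $N$-variant of $C$ is contained in~$H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a closed walk has $\ell$ consecutive vertices $x_1,\ldots,x_\ell$ that it visits only once. The rest of the walk contains an $x_\ell$--$x_1$-path that avoids $x_2,\ldots,x_{\ell-1}$, and so the walk contains a long cycle. Hence $H$ has no such closed walk.

Applied to $Q$ followed by $Q'$, this gives the first part of~(i). The vertices of $Q'$ therefore divide $Q$ into at most $|Q'|$ subpaths of length at most~$\ell$, which gives the second part.

In~(ii), at most $N$ vertices of $C$ lie on a replaced subpath or on a new walk. So there are $\ell$ consecutive vertices of $C$ that do not, and the variant visits these consecutively and only once.
\end{proof}

The next lemma is essentially known; see~\cite{GN,FLPS,Ze}. We include the argument since we need a \emph{shortest} long cycle. It uses two standard results. First, a path with prescribed ends and exactly $p$ vertices can be found, if there is one, in deterministic time $2^{O(p)}n^{O(1)}$~\cite{AYZ}. Second, in time $2^{O(\ell)}n^{O(1)}$ one can construct a family $\mathcal U$ of vertex sets such that for any two disjoint sets of at most $\ell$ vertices each, some member of $\mathcal U$ contains the first and avoids the second~\cite{NSS}.

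\begin{lemma}\label{lem:find}
In time $2^{O(\ell)}n^{O(1)}$ we can find a shortest long cycle in a digraph $G$, or determine that $G$ has no long cycle.
\end{lemma}

\begin{proof}
We first search for cycles of each length from $\ell$ to $2\ell$. If there is none, we go through all $U\in\mathcal U$ and all distinct $u,v\in U$. We look for a $u$--$v$-path $Q$ with exactly $\ell$ vertices in $G[U]$, and try to close it by a shortest $v$--$u$-path that avoids the inner vertices of $Q$. Every cycle found is long, and we return a shortest one.

Let $v_1\ldots v_rv_1$ be a shortest long cycle, with $r>2\ell$. Consider $u=v_1$, $v=v_\ell$ and a set $U$ that contains $v_1,\ldots,v_\ell$ and avoids $v_{\ell+1},\ldots,v_{2\ell}$. Then some path $Q$ is found. Suppose that $v_j\in V(Q)$ for some $j>\ell$, and take $j$ minimal. Then $j>2\ell$, and $v_jQv_\ell v_{\ell+1}\ldots v_j$ is a long cycle of length at most $j-2<r$, a contradiction. So $Q$ can be closed to a cycle of length at most~$r$.
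\end{proof}

\subsection{Slices}

A strongly connected digraph without long cycles looks, from a distance, like an undirected tree. We use this to divide the surroundings of a path into a sequence of slices. Only Lemma~\ref{lem:slices} will be needed later.

\begin{lemma}\label{lem:metric}
Let $T$ be a strongly connected digraph without long cycles, and let $\delta$ be the distance in its underlying undirected graph. Let $Q$ be a $u$--$v$-path in $T$, and let $\Omega$ be an undirected walk between $u$ and $v$. Then every vertex of $Q$ has $\delta$-distance at most $2\ell$ from $\Omega$. Moreover, $|Q|\leq\ell^2\delta(u,v)$.
\end{lemma}

\begin{proof}
Every edge of $T$ lies on a short cycle. Run through $\Omega$ from $v$ to $u$, and replace each edge that is traversed against its direction by the remainder of such a cycle. We obtain a $v$--$u$-walk $Q'$ with $|Q'|\leq\ell|\Omega|$, all of whose vertices have $\delta$-distance at most $\ell$ from $\Omega$. Both assertions follow from Lemma~\ref{lem:window}(i), the second by choosing $\Omega$ shortest.
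\end{proof}

For a path $P$ in a digraph $D$, let $D_P$ consist of the strong components of $D$ that meet $P$, together with the edges of $P$ between them. Put
\[
\mu=14\ell^3.
\]
The following construction is a version of the layering partition of Chepoi and Dragan~\cite{CD}.

\begin{lemma}\label{lem:slices}
Let $D$ be a digraph without long cycles, and let $P$ be a path in $D$. In polynomial time we can partition $V(D_P)$ into \emph{slices} $V_1,\ldots,V_m$ and find non-empty sets $B_i\subseteq V_i$ such that
\begin{enumerate}[\rm (S1)]
\item every strong component of $D_P$ is a union of consecutive slices;
\item $P$ starts in $B_1$ and ends in $B_m$, and every edge of $D_P$ between distinct slices has one end in $B_i$ and the other in $B_{i+1}$, for some $i$; and
\item every path in $D_P$ that starts in $B_i$ and ends in $B_j$ has length less than $\mu(|i-j|+1)$.
\end{enumerate}
\end{lemma}

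\begin{proof}
Let $T$ be a strong component met by $P$. Then $P\cap T$ is a path, say from $u$ to $v$. Let $\delta$ be as in Lemma~\ref{lem:metric}, and put $h=\delta(u,v)$. For $0\leq i\leq h$, consider the undirected graph induced by the vertices $w$ of $T$ with $\delta(u,w)\geq i$, and let $U_i$ be the vertex set of its component containing~$v$. With $U_{h+1}=\emptyset$, put
\[
V_i=U_i\sm U_{i+1}\quad\text{and}\quad B_i=\{w\in U_i:\delta(u,w)=i\}.
\]
Then $u\in B_0$ and $v\in B_h$, and every $B_i$ contains a vertex of a shortest undirected $u$--$v$-path. If $w\in U_{i+1}$ is adjacent to $w'\in V(T)\sm U_{i+1}$, then $\delta(u,w')=i$ and $\delta(u,w)=i+1$. Hence $w'\in B_i$ and $w\in B_{i+1}$.

We claim that
\begin{equation}\label{eq:gate}
\delta(w,w')\leq 13\ell\quad\text{\em for all }w,w'\in B_i.
\end{equation}
Let $Q$ be a $w$--$w'$-path in $T$, and let $x\in V(Q)$. As some undirected walk between $w$ and $w'$ lies in $U_i$, Lemma~\ref{lem:metric} gives $\delta(u,x)\geq i-2\ell$. Now apply the lemma to the walk formed by shortest undirected paths from $w$ to $u$ and from $u$ to $w'$. We find a vertex $y$ on one of them with $\delta(x,y)\leq 2\ell$. Then $\delta(u,y)\geq i-4\ell$, so $y$ is within distance $4\ell$ of $w$ or of $w'$. Thus every vertex of $Q$ is within distance $6\ell$ of $w$ or of $w'$. Since $Q$ leads from $w$ to $w'$, we get $\delta(w,w')\leq 12\ell+1$, which proves~\eqref{eq:gate}.

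For $i\leq j$, a shortest undirected path from a vertex of $B_j$ to $u$ reaches $B_i$ after $j-i$ steps. By~\eqref{eq:gate} and Lemma~\ref{lem:metric}, every path in $T$ between $B_i$ and $B_j$, in either direction, therefore has length at most
\[
\ell^2(13\ell+j-i)\leq 13\ell^3(j-i+1).
\]

We do this for every strong component met by $P$, and renumber the slices consecutively along $P$. Then (S1) and (S2) hold. For (S3), add up the above bound over the strong components that the path visits, and add one for each edge between two of them.
\end{proof}

By (S2), a walk in $D_P$ from $V_i$ to $V_j$ meets every slice in between. Let $p_i$ be the first vertex of $P$ in $V_i$, and let $p_{m+1}$ be the last vertex of $P$. Then $p_i\in B_i$ for $i\leq m$. The paths $P_i=p_iPp_{i+1}$, for $i=1,\ldots,m$, are the \emph{segments} of $P$. By (S3), each has length less than $2\mu$.

\subsection{Important cuts}

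Let $Z$ be a vertex set in a digraph $G$, and let $b\notin Z$ be a vertex. For an edge set $S$, write $R_b(S)$ for the set of vertices reachable from $b$ in $G-S$. We call $S$ a \emph{$b$--$Z$-cut} if $R_b(S)\cap Z=\emptyset$. Such a cut is \emph{important} if it is inclusion-minimal and there is no $b$--$Z$-cut $S'$ with $|S'|\leq|S|$ and $R_b(S')\supsetneq R_b(S)$. The following is due to Marx~\cite{Ma} and to Chen, Liu and Lu~\cite{CLL}; see~\cite[Chapter~8]{book} for digraphs.

\begin{theorem}\label{thm:imp}
For every $i$, there are at most $4^i$ important $b$--$Z$-cuts of size at most $i$, and they can be listed in time $4^in^{O(1)}$.
\end{theorem}

\begin{lemma}\label{lem:push}
Assume that $G-Z$ has no long cycle. If some minimum hitting set of $G$ is a $b$--$Z$-cut, then some minimum hitting set contains an important $b$--$Z$-cut.
\end{lemma}

\begin{proof}
Let $X$ be the given hitting set, and let $X_b\subseteq X$ be the set of edges that leave $R_b(X)$. Then $R_b(X_b)=R_b(X)$. Among the $b$--$Z$-cuts $S$ with $|S|\leq|X_b|$ and $R_b(S)\supseteq R_b(X)$, choose one with $R_b(S)$ maximal and, subject to that, with $S$ minimal. Then $S$ is important. A long cycle through an edge of $X_b$ meets both $R_b(S)$ and $Z$, and so it contains an edge of $S$. Hence $(X\sm X_b)\cup S$ is a minimum hitting set.
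\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Here is the plan. The algorithm branches, and we can afford polynomially many branches, in $k$ and $\ell$, for each edge of the hitting set. This lets us remove all cycles of intermediate length. We may also assume that we know a small vertex set $Z$ that meets all long cycles.

We then select a few paths that start in $Z$, called routes, and slice the strong components of $G-Z$ along them. An unknown minimum hitting set $X$ disturbs only few slices. If $X$ blocks a route close to a place where one can leave the strong component, then it contains one of a few known edges. If it blocks a route elsewhere, then we can shift the blockade forwards to the last position where a blockade of the same kind and price is possible. That position we can compute. Finally, if $X$ blocks no route, then either it separates a known vertex from $Z$, and important cuts apply, or we can reroute a long cycle around~$X$.

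\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:vx} it suffices to treat edges, and by Lemma~\ref{lem:find} we may assume that $k\geq 1$. Recall that $\mu=14\ell^3$, and put
\[
d=6\mu k,\qquad N=2k\mu(d+1),\qquad L=(k+1)\ell N.
\]
All of these are polynomial in $k$ and $\ell$.

We insert the edges of $G$ one at a time and maintain a hitting set of size at most $k$. If at some point there is none, then $G$ has none either. When an edge is inserted, let $Z$ consist of its tail and the tails of the edges in the previous hitting set. It is thus enough to solve the problem when
\begin{equation}\label{eq:Z}
\state{we are given a set $Z$ of at most $k+1$ vertices such that $D=G-Z$ has no long cycle.}
\end{equation}
This property is preserved when edges are deleted.

Call a family of non-empty edge sets \emph{complete} if one of its members is contained in a minimum hitting set of $G$, or if $G$ has no hitting set of size at most $k$. We will show that, for some $w=(k\ell)^{O(1)}$,
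\begin{equation}\label{eq:goal}
\state{if $G$ has a long cycle, then in time $2^{O(\ell)}(k\ell)^{O(k)}n^{O(1)}$ we can compute a complete family that has at most $4^iw$ members of size~$i$, for every $i$.}
\end{equation}
At the end of the proof we turn this into a search tree.

Using Lemma~\ref{lem:find}, we compute a shortest long cycle $C_0$. If $|C_0|\leq L$, then its single edges form a complete family as in~\eqref{eq:goal}. So we may assume that
\begin{equation}\label{eq:gap}
\text{\em every cycle of $G$ has length less than $\ell$ or more than $L$.}
\end{equation}
The minimum hitting sets of $G$ are the unions of minimum hitting sets of its strong components. A complete family for the strong component containing $C_0$ is therefore complete for $G$. Restricting $G$ and $Z$ to it, we may assume that
\begin{equation}\label{eq:strong}
\text{\em $G$ is strongly connected.}
\end{equation}

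\subsection{Routes}

In this subsection we construct an edge set $W$ and a vertex set $A$, from which the complete family will be made.

From now on, a \emph{component} is a strong component of $D$. We order the components linearly so that every edge of $D$ between two of them goes from the earlier to the later one. An edge is \emph{local} if it lies on a short cycle of $G$. By~\eqref{eq:Z}, every edge inside a component is local. Note also that a cycle through an edge that leaves a component has to meet~$Z$.

A \emph{route} is either a single edge with its tail in $Z$, or it consists of an edge from $Z$ to the first vertex of a path $P$ in $D$, the path $P$, and an edge that starts in the last vertex of $P$ and leaves its component. We select the following routes.
\begin{enumerate}[(R1)]
\item For each $z\in Z$, consider the paths that start in $z$, have no other vertex in $Z$, and end in the tail of a non-local edge. If there is such a path, choose one that ends as early as possible, where $z$ itself counts as earlier than all components. Append the non-local edge.
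\item For each ordered pair of distinct vertices $z,z'\in Z$, choose a $z$--$z'$-path without inner vertices in $Z$, if there is one.
\item Take the at most $k+1$ pieces into which $Z$ divides the cycle $C_0$.
\end{enumerate}
These are $O(k^2)$ routes, and no others will be considered.

Fix a route that is not a single edge, and apply Lemma~\ref{lem:slices} to its path $P$. We call an index $i$ an \emph{exit} if some edge of $G$ starts in $V_i$ and leaves the component containing $V_i$. The last slice of every component of $D_P$ gives an exit. In particular, $m$ is an exit. Let $t$ be the $2d$-th exit, or put $t=m$ if there are fewer than $2d$ exits. For each exit $i\leq t$, choose an edge $e_i$ that starts in $V_i$ and leaves the component. If $e_i$ is local, choose also a short cycle $C_i$ through it.

An index $i\leq t$ is \emph{quiet} if it differs from every exit by more than $\ell$. A \emph{stretch} is a maximal interval of quiet indices. There are at most $2d$ stretches, and the slices of a stretch all lie in one component.

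For $i<j$, an edge set $Y$ is a \emph{forward cut} for $(i,j)$ if $D_P-Y$ has no path from $V_i$ to $V_j$. It is a \emph{two-way cut} if, in addition, $D_P-Y$ has no path from $V_j$ to $V_i$. Such cuts are non-empty. For every stretch $I$, every $c\in\{1,\ldots,k\}$ and each of the two kinds of cut, consider the pairs $i,j\in I$ with $i<j\leq i+d$ that have a cut of this kind with at most $c$ edges. If there are any, choose one with $i$ as large as possible, together with such a cut. We call these the \emph{last pair} and the \emph{last cut} for $I$, $c$ and this kind.

Last cuts can be computed in time $(k\ell)^{O(k)}n^{O(1)}$. Indeed, by (S2) every path from $V_i$ to $V_j$ contains one from $B_i$ to $B_j$, which by (S3) has fewer than $\mu(d+1)$ edges, and the same is true in the opposite direction. So, for each pair $(i,j)$, we branch on the edges of such a path, to depth at most $c$.

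The \emph{marks} of the route are the index $1$, the exits $i\leq t$, and the smaller index of every last pair. There are $O(kd)$ marks.

Let $W$ consist of the following edges, taken over all routes:
\begin{enumerate}[(W1)]
\item the first and the last edge of the route, and the edges $e_i$;
\item the edges of the cycles $C_i$;
\item the edges of all last cuts; and
\item the edges of every segment $P_h$ such that $h$ differs from some mark by at most $3d$.
\end{enumerate}
A route that is a single edge contributes just this edge, under (W1). Let $A$ be the set of those vertices outside $Z$ that are the head of a non-local edge listed under (W1). Both $|W|$ and $|A|$ are bounded by $(k\ell)^{O(1)}$.

Our aim is to show:
\begin{equation}\label{eq:aim}
\state{if $G$ has a hitting set of size at most $k$, then some minimum hitting set meets $W$ or is a $b$--$Z$-cut for some $b\in A$.}
\end{equation}
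This will prove~\eqref{eq:goal}. For by Lemma~\ref{lem:push}, the single edges of $W$ and the important $b$--$Z$-cuts of size at most $k$, for $b\in A$, then form a complete family. These cuts are non-empty by~\eqref{eq:strong}, and Theorem~\ref{thm:imp} bounds their number and the time needed to list them.

\subsection{Free slices}

Suppose that~\eqref{eq:aim} is false, and fix a minimum hitting set $X$. Then $|X|\leq k$, and
\begin{equation}\label{eq:contra}
\state{no minimum hitting set meets $W$, and from every vertex of $A$ there is a path to $Z$ in $G-X$.}
\end{equation}

Among the strong components of $G-X$ that meet $Z$, choose one from which no other of them can be reached in $G-X$. Let $Z^*$ be its intersection with $Z$, and let $R$ be the set of vertices reachable from it in $G-X$. Then
\begin{equation}\label{eq:R}
R\cap Z=Z^*.
\end{equation}

\begin{claim}\label{clm:nonlocal}
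No non-local edge listed under {\rm (W1)} has its tail in $R$.
\end{claim}

\begin{proof}
Let $ab$ be such an edge with $a\in R$. Since $X$ avoids $W$, we have $b\in R$. As $b\in Z\cup A$, there is a path from $b$ to $Z$ in $G-X$, possibly a trivial one. By~\eqref{eq:R} it ends in $Z^*$, and from every vertex of $Z^*$ we can reach $a$ in $G-X$. So $ab$ lies on a cycle of $G-X$. This cycle is long because $ab$ is not local, a contradiction.
\end{proof}

Consider a route with path $P$ and slices $V_1,\ldots,V_m$. An index $i$ is \emph{free} if no edge of $X\cap E(D_P)$ has an end in a slice $V_h$ with $|h-i|\leq 2\mu$.

\begin{claim}\label{clm:free}
Fewer than $d$ indices are not free, and they form at most $k$ maximal intervals. If $i$ is free, then the segment $P_i$ avoids $X$, and $V_i$ is contained in one strong component of $D_P-X$.
\end{claim}

\begin{proof}
By (S2), each edge of $X$ spoils an interval of at most $4\mu+2$ indices, and $k(4\mu+2)<d$.

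Let $i$ be free. A path in $D_P$ of length less than $2\mu$ that starts in $V_i$ avoids $X$. This applies to $P_i$. By (S1) and (S3), it also shows that any two vertices of $B_i$ are joined by paths in $D_P-X$, in both directions. Finally, by (S1) and (S2), every vertex of $V_i$ has a path to $B_i$ and a path from $B_i$ that both stay inside $V_i$, and these avoid $X$ too.
\end{proof}

In particular, consecutive free indices differ by at most $d$.

\subsection{Moving a cut}

We need to control how the slices of a route can be entered from the side. A route is \emph{safe} if it starts in $Z^*$ and the following holds for every component $T$ that its path $P$ meets: if a path starts in $Z^*$, has no other vertex in $Z$, and enters $T$ with its last edge, then this edge is local. A route that is a single edge is safe if it starts in $Z^*$.

The next claim is the heart of the proof. It says that $X$ does not block a safe route.

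\begin{claim}\label{clm:move}
Let $i<j\leq t$ be consecutive free indices of a safe route, and assume that $V_i\subseteq R$. Then $D_P-X$ contains a path from $V_i$ to $V_j$.
\end{claim}

\begin{figure}[htb]
\centering
\begin{tikzpicture}
\fill[black!8] (0,0) rectangle (10,1);
\foreach \x/\lab in {0/{V_i},3/{V_j},6.4/{V_{i'}},9.4/{V_{j'}}}{
  \draw[fill=black!30] (\x,0) rectangle ++(0.6,1);
  \node at (\x+0.3,-0.3) {$\lab$};
}
\draw[very thick] (1.8,0) -- (1.8,1);
\node at (1.8,-0.3) {$X_0$};
\draw[very thick,dashed] (8.2,0) -- (8.2,1);
\node at (8.2,-0.3) {$Y$};
\draw[thick,->] (-1,0.5) node[left] {$Z^*$} -- (0,0.5);
\draw[<->] (0.6,1.25) -- node[above] {$M$} (9.4,1.25);
\end{tikzpicture}
\caption{The cut $X_0$ is exchanged for the last cut $Y$ of its kind.}\label{fig:move}
\end{figure}

\begin{proof}
Suppose not. Then $X$ meets one of the segments $P_i,\ldots,P_{j-1}$. Since $X$ avoids $W$ and $j-i\leq d$, it follows from (W4) that
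\begin{equation}\label{eq:far}
\text{\em $i$ differs from every mark by more than $2d$.}
\end{equation}
Hence all of $i,\ldots,j$ are quiet. They belong to one stretch $I$, whose slices lie in a component $T$.

Let $X_0$ be the set of edges in $X\cap E(D_P)$ with an end in $V_i\cup\ldots\cup V_j$. As $i$ and $j$ are free, both ends of every such edge lie in slices strictly between $V_i$ and $V_j$. Any path in $D_P$ between $V_i$ and $V_j$, in either direction, contains such a path that stays in $V_i\cup\ldots\cup V_j$. So $X_0$ is a forward cut for $(i,j)$, and it is a two-way cut unless $D_P-X$ has a path from $V_j$ to $V_i$.

Let $(i',j')$ and $Y$ be the last pair and the last cut for the stretch $I$ and $c=|X_0|$. Here we take the two-way kind if $X_0$ is a two-way cut, and the forward kind otherwise. They exist, and $i'\geq i$, because $(i,j)$ is a candidate. As $i'$ is a mark, \eqref{eq:far} gives
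\[
i<j<i'<j';
\]
see Figure~\ref{fig:move}. The set
\[
X'=(X\sm X_0)\cup Y
\]
is no larger than $X$, and it meets $W$ by (W3). So, by~\eqref{eq:contra}, there is a long cycle $C$ in $G-X'$. This cycle meets $Z$, and it contains an edge of $X_0$.

Put $M=V_{i+1}\cup\ldots\cup V_{j'-1}$. By a \emph{passage} we mean a subpath of $C$ that contains an edge of $X_0$, has all its inner vertices in $M$, and has both its ends outside $M$. As $C$ meets $Z$, every edge of $C$ in $X_0$ lies on exactly one passage. Passages are edge-disjoint, and there are at most $k$ of them. We show first:
\begin{equation}\label{eq:end}
\text{\em every passage ends in $B_i$.}
\end{equation}
No index in $I$ is an exit, so no edge leaves $T$ from $M$. By (S2), a passage thus ends in $B_i$ or in $B_{j'}$. In the latter case, its part after an edge of $X_0$ contains a path in $D_P$ from $V_{i'}$ to $V_{j'}$. This is impossible since $C$ avoids $Y$.

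Next,
\begin{equation}\label{eq:CZ}
V(C)\cap Z\subseteq Z^*.
\end{equation}
To see this, go backwards along $C$ from a vertex $z\in V(C)\cap Z$ until we reach the end of a passage. The part of $C$ that we traverse avoids $X_0$ and $X'$, and therefore $X$. By~\eqref{eq:end}, it leads from $V_i\subseteq R$ to $z$. So $z\in R$, and~\eqref{eq:R} applies.

We now claim:
\begin{equation}\label{eq:start}
\text{\em every passage starts in $B_{j'}$.}
\end{equation}
Suppose first that a passage starts outside $T$, and let $e$ be its first edge. The subpath of $C$ that starts in the last vertex of $Z$ before the head of $e$, and that ends with $e$, starts in $Z^*$ by~\eqref{eq:CZ}. Since the route is safe, $e$ is local. A short cycle through $e$ enters $T$ in $M$ and leaves $T$ again fewer than $\ell$ steps later. By (S2), some exit then differs by less than $\ell$ from an index in $I$, although the indices in $I$ are quiet.

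So every passage starts in $T$, and thus in $B_i$ or in $B_{j'}$. A passage that starts in $B_i$ has length less than $\mu$, by~\eqref{eq:end} and (S3). As $i$ is free, it could then not contain an edge of $X_0$. This proves~\eqref{eq:start}.

By~\eqref{eq:end} and~\eqref{eq:start}, a passage contains a path in $D_P$ from $V_{j'}$ to $V_{i'}$. So $Y$ is not a two-way cut, and by the choice of its kind, neither is $X_0$. Hence $D_P-X$ has a path from $V_j$ to $V_i$. By Claim~\ref{clm:free}, it has one from every vertex of $V_j$ to every vertex of $V_i$.

In each passage, consider the subpath from its first vertex in $V_j$ to its end. This subpath runs from $B_j$ to $B_i$ and contains all edges of the passage that lie in $X_0$. Replace it by a path in $D_P-X$ with the same first and last vertex. By (S3), the old and the new path each have at most $\mu(d+1)$ vertices. Doing this for all passages, we obtain an $N$-variant of $C$ in $G-X$. But $|C|>L\geq\ell N$ by~\eqref{eq:gap}, which contradicts Lemma~\ref{lem:window}(ii).
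\end{proof}

\subsection{The hitting set}

It remains to deduce that safe routes survive the deletion of $X$, up to small changes, and that this is impossible.

\begin{claim}\label{clm:variant}
Every safe route has an $N$-variant in $G-X$ that has the same last edge as the route.
\end{claim}

\begin{proof}
For a single edge this follows from (W1), so let the route have a path $P$. If there is a free index, then the first one is at most $d$. Since $1$ is a mark, (W1) and (W4) show that the route avoids $X$ until it reaches the first free slice. By Claim~\ref{clm:free}, this slice is contained in $R$. Induction with Claims~\ref{clm:free} and~\ref{clm:move} now gives:
\begin{equation}\label{eq:through}
\state{if $i\leq j\leq t$ are free, then $V_i\subseteq R$, and $D_P-X$ has a path from every vertex of $V_i$ to every vertex of $V_j$.}
\end{equation}

Suppose that the route has at least $2d$ exits. By Claim~\ref{clm:free}, more than $d$ of the exits $i\leq t$ are free. For each of these, the tail of $e_i$ lies in $R$ by~\eqref{eq:through}, and so $e_i$ is local by Claim~\ref{clm:nonlocal}. The cycle $C_i$ meets $Z$, and it avoids $X$ by (W2). Since $d\geq(k+1)(2\ell^2+1)$, some vertex of $Z$ lies on $C_i$ for more than $2\ell^2+1$ of these exits. Among them are two, $i$ and $j$, with $j-i>2\ell^2$.

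By~\eqref{eq:through}, there is a path in $D_P-X$ from the tail of $e_i$ to the tail of $e_j$. By (S2), its length exceeds $2\ell^2$. On the other hand, $C_i\cup C_j$ contains a walk of length less than $2\ell$ in the opposite direction. This contradicts Lemma~\ref{lem:window}(i), applied to $G-X$.

So there are fewer than $2d$ exits, and $t=m$. Whenever $i$ and $j>i+1$ are consecutive free indices, we replace $p_iPp_j$ by a path in $D_P-X$ from $p_i$ to $p_j$, which exists by~\eqref{eq:through}. By Claim~\ref{clm:free} there are at most $k$ replacements, and by (S3) each involves two paths with at most $\mu(d+1)$ vertices. The result is an $N$-variant of the route.

Consider a segment $P_h$ that was not replaced. Either $h$ is free, or no free index precedes it, or no free index follows it. In the first case $P_h$ avoids $X$ by Claim~\ref{clm:free}. In the other two, $h$ differs by less than $d$ from one of the marks $1$ and $m$, and $P_h$ avoids $X$ by (W4). The first and the last edge of the route avoid $X$ by (W1).
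\end{proof}

We can now finish the proof of~\eqref{eq:aim}.

Assume first that (R1) yields a route for some vertex of $Z^*$. Among these routes, take one whose last edge has the earliest tail. This route is safe. Indeed, let $T$ be a component met by its path, and consider a path that starts in $Z^*$, has no other vertex in $Z$, and enters $T$ with its last edge $e$. The tail of $e$ lies in $Z^*$ or in a component earlier than $T$. Thus it is earlier than the tail of the last edge of our route, and so $e$ is local. By Claim~\ref{clm:variant}, the last edge of the route has its tail in $R$. As this edge is not local, we have a contradiction to Claim~\ref{clm:nonlocal}.

So (R1) yields no route for any vertex of $Z^*$, and consequently every route that starts in $Z^*$ is safe. If $Z\neq Z^*$, then by~\eqref{eq:strong} one of the routes in (R2) leads from $Z^*$ to $Z\sm Z^*$. By Claim~\ref{clm:variant} its last vertex lies in $R$, contrary to~\eqref{eq:R}. Hence $Z=Z^*$, and all routes in (R3) are safe. Their variants combine to a $(k+1)N$-variant of $C_0$ in $G-X$. As $|C_0|>L=(k+1)\ell N$ by~\eqref{eq:gap}, this contradicts Lemma~\ref{lem:window}(ii). We have proved~\eqref{eq:aim}, and with it~\eqref{eq:goal}.

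\medskip

Finally, we describe the search tree. Let $G$ and $Z$ be as in~\eqref{eq:Z}, and let $j\leq k$ be the number of edges that we may still delete. If $G$ has no long cycle, we return the empty set. If it has one and $j=0$, we report failure. Otherwise, we compute a complete family by~\eqref{eq:goal}. For each of its members $S$ with $|S|\leq j$, we recurse on $G-S$ with budget $j-|S|$. If some call succeeds, we add $S$ to its output and return the result. By completeness, this finds a hitting set of size at most $j$ whenever there is one.

Let $\tau(j)$ be the largest number of nodes in a search tree with budget $j$. Then $\tau(0)=1$ and
\[
\tau(j)\leq 1+\sum_{i=1}^j4^iw\,\tau(j-i),
\]
so that $\tau(j)\leq(16w)^j$ by induction. We build at most $n$ search trees, one for each inserted edge, and each node takes time $2^{O(\ell)}(k\ell)^{O(k)}n^{O(1)}$. As $w=(k\ell)^{O(1)}$, the total running time is again $2^{O(\ell)}(k\ell)^{O(k)}n^{O(1)}$. By~\eqref{eq:log}, this is $2^{O(\ell+k\log k)}n^{O(1)}$.
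\end{proof}

\end{document}
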